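\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\area}{\mathcal A}
\newcommand{\rel}{\overline{\mathcal A}}
\newcommand{\leb}{\overline{\mathcal A}_\infty}
\newcommand{\M}{\mathcal M}
\newcommand{\mass}{\mathbf M}
\newcommand{\eps}{\varepsilon}
\newcommand{\cur}[1]{[\![#1]\!]}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\id}{{\rm id}}
\newcommand{\dist}{{\rm dist}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Relaxation of the area of continuous graphs:\\ an Osgood threshold for locality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
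We find the exact modulus of continuity at which the $L^1$-relaxed area of the graph of a map $u:\R^n\to\R^N$ stops being local, in every dimension and codimension. Let $k=\min\{n,N\}\ge2$. The relaxed area is a measure for all maps with modulus $\omega$ if and only if $\int_0^1 r^{k-2}\omega(r)^{1-k}\,dr=+\infty$; in codimension two this is Osgood's condition. When the integral diverges we determine the domain and the expression of the relaxed area, which equals the Lebesgue area. When it converges, subadditivity fails for a map with modulus $\omega$, which for $n=N$ is a Sobolev homeomorphism, and a graph of infinite Lebesgue area can have finite relaxed area.
\end{abstract}

\noindent{\bf Key words:} Relaxation, area functional in higher codimension, Lebesgue area, Cartesian currents, distributional Jacobian.

\vspace{2mm}
\noindent{\bf AMS (MOS) subject classification:} 49J45, 49Q15, 49Q20, 28A75.

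\section{Introduction}

Let $n,N\ge2$, put $k:=\min\{n,N\}$, and let $A\subset\R^n$ be bounded and open. The graph of $v\in C^1(A;\R^N)$ has area
\[
\area(v,A)=\int_A|\M(\nabla v)|\,dx,
\]
where $\M(\nabla v)$ lists all minors of $\nabla v$, the one of order zero being $1$. The relaxed area of $u\in L^1(A;\R^N)$ is
\begin{equation}\label{eq:rel}
\rel(u,A):=\inf\Big\{\liminf_{h\to+\infty}\area(v_h,A):\ v_h\in C^1(A;\R^N),\ v_h\to u\text{ in }L^1(A;\R^N)\Big\}.
\end{equation}
For continuous $u$ we write $\leb(u,A)$ for the same infimum taken over uniformly convergent sequences. This is the non-parametric Lebesgue area, and $\rel\le\leb$. For scalar functions the two agree \cite{Go}, and $\rel(u,\cdot)$ is the total variation of the measure $(\mathcal L^n,Du)$.

The vector case is very different. Acerbi and Dal Maso \cite{AD} proved that $\rel=\area$ on $W^{1,k}$. They also confirmed a conjecture of De Giorgi \cite{DG}: the set function $\rel(u,\cdot)$ need not be subadditive, and so has no integral representation in general. For the vortex map $u_V(x)=x/|x|$ on a disc $B_l\subset\R^2$, Bellettini, Elshorbagy and Scala \cite{BES1,BES2,BES3} obtained
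\[
\rel(u_V,B_l)=\int_{B_l}\sqrt{1+|\nabla u_V|^2}\,dx+F(l).
\]
For small $l$ the term $F(l)$ is the area of half a catenoid-like surface containing a segment, which joins the hole in the graph to $\partial B_l$. Other nonlocal terms appear in \cite{BP,BPT,S1,BSS}. Behind these works stands the problem of finding the domain and the expression of $\rel$.

In every nonlocal example known to us the map is discontinuous, and the nonlocal term measures the cheapest way to close the holes of its graph. A continuous graph has no holes, so one may expect the scalar theory to survive for continuous maps. We show that it does not, and we find exactly how much continuity is needed.

A \emph{modulus} is a continuous, concave, strictly increasing function $\omega$ on $[0,1]$ with $\omega(0)=0$. We denote by $C^\omega$ the class of maps $u:\R^n\to\R^N$ such that $|u(x)-u(x')|\le K\omega(|x-x'|)$ for some $K$ and all $|x-x'|\le1$. The threshold is
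\begin{equation}\label{eq:O}
\int_0^1\Big(\frac r{\omega(r)}\Big)^{k-1}\frac{dr}r=+\infty .
\end{equation}
If $N=2$ or $n=2$, this is Osgood's condition $\int_0^1dr/\omega(r)=+\infty$. For $\omega(r)\sim r|\log r|^\beta$ it means $\beta\le1/(k-1)$.

Let $G_u$ be the graph of a continuous map $u$, and let $\pi(x,y):=x$. We say that $G_u$ \emph{carries the current $T$ over $A$} if $T$ is an integer rectifiable $n$-current in $A\times\R^N$ with
\[
\mass(T)<+\infty,\qquad \partial T=0,\qquad {\rm spt}\,T\subseteq G_u,\qquad \pi_\#T=\cur A .
\]
Such a current may have a vertical part. If $u$ is H\"older continuous with exponent greater than $\frac{k+1}{k+2}$, the minors of its mollifications converge to a distribution $\M(Du)$, the vector of distributional minors (see Proposition \ref{prop:minors}, and \cite{BN,Zu}). We put $|\M(Du)|(A):=+\infty$ unless $\M(Du)$ is a finite measure in $A$.

Our first two theorems describe the two sides of the threshold.

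\begin{theorem}\label{teo:1}
Assume \eqref{eq:O} and let $u\in C^\omega$. Then, for every bounded open set $A$:
\begin{itemize}
\item[(i)] $\rel(u,A)=\leb(u,A)$;
\item[(ii)] $\rel(u,A)$ is finite if and only if $G_u$ carries a current $T$ over $A$; in this case $T$ is unique and $\rel(u,A)=\mass(T)$;
\item[(iii)] if $u$ is H\"older continuous with exponent greater than $\frac{k+1}{k+2}$, then
\begin{equation}\label{eq:formula}
\rel(u,A)=|\M(Du)|(A).
\end{equation}
\end{itemize}
Moreover, $\rel(u,\cdot)$ is the restriction to bounded open sets of a Borel measure.
\end{theorem}

\begin{theorem}\label{teo:2}
Assume that \eqref{eq:O} fails.
\begin{itemize}
\item[(i)] There are a map $u\in C^\omega$, belonging to $W^{1,p}_{\rm loc}$ for all $p<k$, and bounded open sets $A,B$ such that
\[
\rel(u,A\cup B)>\rel(u,A)+\rel(u,B).
\]
If $n=N$, then $u$ can be chosen to be a homeomorphism of $\R^n$ with Lipschitz inverse.
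\item[(ii)] There are a map $u\in C^\omega$, belonging to $W^{1,p}_{\rm loc}$ for all $p<k$ and H\"older continuous with every exponent less than $1$, and a bounded open set $A$ such that
\[
\rel(u,A)<+\infty=\leb(u,A)=|\M(Du)|(A).
\]
\end{itemize}
\end{theorem}

For example, every log-Lipschitz map of the plane satisfies $\rel(u,A)=|(\mathcal L^2,Du,{\rm Det}\,Du)|(A)$, while no such formula holds for the modulus $r|\log r|^{1+\eps}$. The range $p<k$ is optimal by \cite{AD}. In the nonlocal regime we prove bounds only, and do not compute the value of $\rel$.

Condition \eqref{eq:O} also gives a lower bound for arbitrary maps, continuous or not.

\begin{theorem}\label{teo:3}
Let $w\in L^1(A;\R^N)$. Let $T$ be an integer rectifiable $n$-current in $A\times\R^N$, with finite mass and no boundary, such that $T(\varphi\,dx)=\int_A\varphi(x,w(x))\,dx$ for all test functions $\varphi$. Let $G$ be a countable union of graphs of maps, each with a modulus satisfying \eqref{eq:O}. Then
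\[
\rel(w,A')\ge\|T\|\big(G\cap(A'\times\R^N)\big)\qquad\text{for every open }A'\subseteq A .
\]
\end{theorem}

Lipschitz graphs account for the term $\int|\M(\nabla w)|\,dx$ in the lower bound of \cite{AD}. The graphs allowed here can also carry singular minors of top order (Remark \ref{rem:envelope}).

The integral in \eqref{eq:O} has the following meaning. A continuous map can send a null set onto a cube, and its graph then has a vertical part. An $L^1$-approximation can erase this part, provided it builds thin walls at every scale. The walls at scale $r$ have area of order $(r/\omega(r))^{k-1}$, and \eqref{eq:O} says that their total area is infinite.

Several earlier ideas enter the proofs. Truncating a sequence near its limit, at a well-chosen level, is the method of \cite{AD,CD,FH}; we truncate near mollifications of the limit, at all scales. Computing Lebesgue area through degrees and currents goes back to Federer \cite{F1,F2}, whose competitors are parametrized surfaces and need not be graphs. Mucci \cite{Mu} approximated in area continuous graphs with no boundary and no vertical part. Averaging over translated grids is familiar from the deformation theorem \cite{Wh}. Our examples are Cantor-type maps in the manner of Ponomarev \cite{Po}, and we approximate them through a dyadic tree, a device taken from the theory of metric embeddings \cite{AKPW,Ba}. The recent locality and representation results of \cite{S2,MS} concern strict $BV$-convergence, and do not apply to \eqref{eq:rel}.

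Section \ref{sec:notation} fixes the notation. Section \ref{sec:prelim} is devoted to three approximation lemmas. Theorems \ref{teo:1} and \ref{teo:3} are proved in Section \ref{sec:proof1}, and Theorem \ref{teo:2} in Section \ref{sec:proof2}.

\section{Notation and preliminaries}\label{sec:notation}

Unless otherwise stated, $c$ and $C$ are positive constants depending only on $n$ and $N$. For $I\subseteq\{1,\dots,N\}$ and $J\subseteq\{1,\dots,n\}$ with $|I|=|J|$, we write $M_{IJ}(\xi)$ for the corresponding minor of an $N\times n$ matrix $\xi$. Let $|B|\le L$ with $L\ge1$, and let $\Theta$ be an $N\times N$ matrix of operator norm at most $\theta\le1$. Laplace's expansion gives
\begin{equation}\label{eq:laplace}
|\M(B+\Theta\xi)|\le CL^k+C\theta L^{k-1}|\M(\xi)| .
\end{equation}
Locally Lipschitz maps may be used as competitors for $\rel$ and $\leb$. Indeed, mollification with a partition of unity changes such a map uniformly, and its area, by as little as we wish.

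\subsection{Moduli of continuity}

The function $\ell(r):=\omega(r)/r$ is nonincreasing. In Sections \ref{sec:notation}--\ref{sec:proof1} a map $u\in C^\omega$ is fixed, and we multiply $\omega$ by a constant so that $K=1$ and $\ell\ge1$. The mollification $u_\delta$ of $u$ at scale $\delta\le 1$ then satisfies
\begin{equation}\label{eq:moll}
|u_\delta-u|\le\omega(\delta),\qquad|\nabla u_\delta|\le C\ell(\delta).
\end{equation}
Condition \eqref{eq:O} implies
\begin{equation}\label{eq:H}
\liminf_{\delta\to0^+}\delta\,\ell(\delta)^{k+1}=0,
\end{equation}
since otherwise $\ell(r)^{1-k}$ would be bounded near $0$ by a constant times a positive power of $r$.

\subsection{Currents carried by a graph}

We use the compactness theorem, the homotopy formula and the slicing theory for integral currents \cite[4.2.17, 4.1.9, 4.3]{F3}. We also use that an integral flat chain of finite mass is rectifiable \cite[4.2.16]{F3}. For a smooth map $v$, $\cur{G_v}$ is the current of integration over its graph \cite{GMS}. We denote by $|T_{IJ}|$ the total variation of the measure $\varphi\mapsto T(\varphi\,dx_{J^c}\wedge dy_I)$. Thus $|\cur{G_v}_{IJ}|=\int|M_{IJ}(\nabla v)|\,dx$.

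\begin{lemma}[\textbf{Homotopy to a mollified graph}]\label{lem:homotopy}
Let $T$ be an integer rectifiable $n$-current in $A\times\R^N$, with finite mass and no boundary, supported in $G_u$. Then
\[
(\id,u_\delta)_\#\pi_\#T-T=\partial S_\delta,\qquad\mass(S_\delta)\le C\delta\,\ell(\delta)^{k+1}\mass(T),
\]
where $S_\delta$ is integer rectifiable and supported in $\{|y-u(x)|\le\omega(\delta)\}$. In particular, under \eqref{eq:H}, $T$ is determined by $\pi_\#T$.
\end{lemma}

\begin{proof}
Apply the homotopy formula to $H(s,x,y):=(x,(1-s)y+su_\delta(x))$, which is proper on $[0,1]\times{\rm spt}\,T$. There $|\partial_sH|\le\omega(\delta)$. By \eqref{eq:moll}, and since $\nabla u_\delta$ has rank at most $k$, the map $H(s,\cdot,\cdot)$ multiplies $n$-dimensional area by at most $C\ell(\delta)^k$.
\end{proof}

\subsection{Removing superfluous zeros}

Hopf's theorem states that a map from the boundary of a compact connected oriented $j$-manifold to $S^{j-1}$, $j\ge2$, extends to the manifold if it has degree zero \cite[Chapter 5]{Hi}. We need it in the following form.

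\begin{lemma}\label{lem:hopf}
Let $U\subset\R^j$ be bounded, open and connected, let $B\subset\R^j$ be an open ball with centre $z$, and let $\phi:\overline U\to B$ be smooth, with $z\notin\phi(\partial U)$. Then there is a smooth $\widetilde\phi:\overline U\to B$, equal to $\phi$ outside a compact subset of $U$, which takes the value $z$ at exactly $|\deg(\phi,U,z)|$ points, all regular.
\end{lemma}

\begin{proof}
The case $j=1$ is elementary. For $j\ge2$, take a smooth connected domain $U'\subset\subset U$ containing $\phi^{-1}(z)$. On $|\deg(\phi,U,z)|$ disjoint closed balls in $U'$, let $\widetilde\phi$ be a similarity with small image that sends the centre to $z$, oriented according to the sign of the degree. On the rest of $U'$, extend with values in $B\setminus\{z\}$ by Hopf's theorem, and smooth.
\end{proof}

\section{Preliminary results on the functionals $\rel$ and $\leb$}\label{sec:prelim}

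\subsection{Truncation}\label{sub:trunc}

Assume \eqref{eq:O}. For large $j\in\mathbb N$ put $\lambda_j:=2^{-j}$, define $\delta_j$ by $\omega(\delta_j)=\lambda_j/2$, and set $\ell_j:=\ell(\delta_j)$. Since $\int_{\delta_{j+1}}^{\delta_j}r^{k-2}\omega(r)^{1-k}dr\le2^{k-1}\ell_j^{1-k}$, we have
\begin{equation}\label{eq:series}
\sum_j\ell_j^{1-k}=+\infty .
\end{equation}
Let $P_j(x,y)$ be the projection of $y$ on the closed ball with centre $u_{\delta_j}(x)$ and radius $\lambda_j$. Set
\[
E_j:=\{(x,y):|y-u_{\delta_j}(x)|>\lambda_j\},\qquad\theta_j(x,y):=\frac{\lambda_j}{|y-u_{\delta_j}(x)|}\,\chi_{E_j}(x,y).
\]
Then $|P_j(x,y)-u(x)|\le\frac32\lambda_j$ everywhere, and $P_j(x,y)=y$ outside $E_j$. In $E_j$ we have $|D_xP_j|\le C\ell_j$, and $D_yP_j$ has operator norm at most $\theta_j$. Also, in $E_j$ the number $\rho:=|y-u(x)|$ satisfies $\lambda_j/2<\rho\le\frac32|y-u_{\delta_j}(x)|$. Hence
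\begin{equation}\label{eq:six}
\sum_j\theta_j(x,y)\le\frac32\sum_{j:\,\lambda_j<2\rho}\frac{\lambda_j}\rho\le6 .
\end{equation}

\begin{lemma}[\textbf{From $L^1$ to uniform convergence}]\label{lem:trunc}
Assume \eqref{eq:O}. Let $v_h\in C^1(A;\R^N)$ converge to $u$ in $L^1$, with $\Lambda:=\sup_h\area(v_h,A)<+\infty$. Then, for every $\lambda>0$,
\[
\leb(u,A)\le\liminf_{h\to+\infty}\area\big(v_h,A\cap\{|v_h-u|<\lambda\}\big).
\]
\end{lemma}

\begin{proof}
Fix $\eps\in(0,\lambda)$. By \eqref{eq:series} there are $j_0<j_1$ with $\frac32\lambda_{j_0}<\eps$ and $\sum_{j=j_0}^{j_1}\ell_j^{1-k}\ge1/\eps$. Put
\[
b_{j,h}:=\int_A\theta_j(x,v_h(x))\,|\M(\nabla v_h)|\,dx .
\]
By \eqref{eq:six}, $\sum_jb_{j,h}\le6\Lambda$. So for each $h$ there is $j\in[j_0,j_1]$ with $\ell_j^{k-1}b_{j,h}\le6\Lambda\eps$.

For this $j$, let $\widetilde v_h(x):=P_j(x,v_h(x))$, so that $|\widetilde v_h-u|<\eps$. Where $(x,v_h(x))\notin E_j$, we have $\widetilde v_h=v_h$ and $|v_h-u|<\lambda$. At the other points we use \eqref{eq:laplace}. This gives
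\[
\area(\widetilde v_h,A)\le\area\big(v_h,A\cap\{|v_h-u|<\lambda\}\big)+C\ell_{j_1}^k\,\big|\{|v_h-u|>\lambda_{j_1}/2\}\big|+C\Lambda\eps .
\]
Let $h\to+\infty$, and then $\eps\to0^+$.
\end{proof}

\subsection{Gluing}

Interpolating two competitors directly produces mixed minors which their areas do not control. We pass instead through $u_\delta$, in a layer chosen by De Giorgi's slicing method.

\begin{lemma}[\textbf{Gluing two competitors}]\label{lem:glue}
Let $O\subset\R^n$ be open, let $d:\R^n\to\R$ be $1$-Lipschitz, and let $s<t$ and $0<\delta<\min\{1,(t-s)/2\}$. Let $v^-$ and $v^+$ be locally Lipschitz on $O^-:=O\cap\{d<t\}$ and $O^+:=O\cap\{d>s\}$ respectively, with $|v^\pm-u|\le\omega(\delta)$ in $S:=O^-\cap O^+$. Then there is a locally Lipschitz $v$ on $O$, equal to $v^\pm$ on $O^\pm\setminus S$, such that $|v-u|\le\omega(\delta)$ in $S$ and
\[
\area(v,S)\le\Big(1+\frac{C\delta\,\ell(\delta)^k}{t-s}\Big)\big(\area(v^-,S)+\area(v^+,S)\big).
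\]
\end{lemma}

\begin{proof}
The interval $(s,t)$ contains at least $(t-s)/(4\delta)$ disjoint open intervals of length $2\delta$. For one of them, with midpoint $\sigma$, the layer $\Sigma:=O\cap\{|d-\sigma|<\delta\}$ carries at most the fraction $4\delta/(t-s)$ of $\area(v^-,S)+\area(v^+,S)$. Put $\theta:=\min\{1,|d-\sigma|/\delta\}$ and
\[
v:=u_\delta+\theta\,(v^\pm-u_\delta)\qquad\text{in }O\cap\{\pm(d-\sigma)\ge0\}.
\]
In $\Sigma$ we have $\nabla v=\theta\nabla v^\pm+B$ with $|B|\le C\ell(\delta)$. Hence $|\M(\nabla v)|\le C\ell(\delta)^k|\M(\nabla v^\pm)|$ there, by \eqref{eq:laplace}. Outside $\Sigma$, $v$ equals $v^-$ or $v^+$.
\end{proof}

Assume \eqref{eq:H}, and let $A'\subset\subset A''$ and $B$ be bounded open sets. Taking $O=A'\cup B$ and $d=\dist(\cdot,A')$ in the lemma, we get
\begin{equation}\label{eq:subadd}
\leb(u,A'\cup B)\le\leb(u,A'')+\leb(u,B).
\end{equation}

\subsection{Approximation on a lattice}

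The next lemma builds graphs whose minors are bounded by the components of the current, with constant one.

\begin{lemma}[\textbf{Lattice approximation}]\label{lem:lattice}
Assume \eqref{eq:H}, and let $G_u$ carry $T$ over $A$. Let $A'\subset\subset A$ be open, let $c_{IJ}\ge0$, and let $\eps>0$. Then there is a Lipschitz map $v$ with $|v-u|\le\eps$ in $A'$ and
\[
\sum_{I,J}c_{IJ}\int_{A'}|M_{IJ}(\nabla v)|\,dx\le\sum_{I,J}c_{IJ}|T_{IJ}|+\eps .
\]
\end{lemma}

\begin{proof}
The term $I=J=\emptyset$ is harmless, since $|A'|\le|A|\le|T_{\emptyset\emptyset}|$. We consider the other terms.

Take $\lambda>0$ small, $s\in[0,\lambda)^n$ and $t\in[0,\lambda)^N$. By a \emph{face} we mean a closed face, of any dimension, of a cube of the grid $s+\lambda\Z^n$ that meets $\overline{A'}$. All faces lie in $A$. We write $F\parallel J$ if the face $F$ is parallel to the coordinate plane of the variables $x_J$. Put $\Lambda_a:=t_a+\lambda\Z$ and $\Lambda_I:=\prod_{a\in I}\Lambda_a$.

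\medskip
\emph{Step 1: Choice of $s$ and $t$.}

Let $F$ be a face of dimension $j$ and let $|I|=j+1$, so that $j\le k$. For every small $\delta$, the set $u_I(F)\subset\R^{j+1}$ is covered by $O(\delta^{-j})$ balls of radius $\omega(\delta)$. It is therefore Lebesgue negligible, by \eqref{eq:H}. Hence, for almost every $(s,t)$,
\begin{equation}\label{eq:general}
u_I(F)\cap\Lambda_I=\emptyset\qquad\text{whenever }|I|>\dim F .
\end{equation}

For $|I|=|J|\ge1$ let $p(x,y):=(x_{J^c},y_I)\in\R^n$. If $F\parallel J$ and $z\in\Lambda_I$, let $T_{F,z}$ be the $0$-dimensional slice of $T$ by $p$ at the point $(x_{J^c}(F),z)$, restricted over the relative interior of $F$. Put $\nu(F,I):=\sum_{z\in\Lambda_I}\mass(T_{F,z})$. The points at which we slice belong to a translate of $\lambda\Z^n$, and $\int\mass(\langle T,p,\zeta\rangle)\,d\zeta=|T_{IJ}|$. Averaging over $(s,t)$, we find a set of positive measure on which
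\begin{equation}\label{eq:average}
\sum_{I,J}c_{IJ}\,\lambda^n\sum_{F\parallel J}\nu(F,I)\le\sum_{I,J}c_{IJ}|T_{IJ}| .
\end{equation}
Fix a sequence of values $\delta\to0^+$. Choose $(s,t)$ satisfying \eqref{eq:general} and \eqref{eq:average}, such that the identities $\cur{G_{u_\delta}}-T=\partial S_\delta$ of Lemma \ref{lem:homotopy} can be sliced at all these points, and such that each $z\in\Lambda_I$ is a regular value of each $(u_\delta)_I|_F$.

Let $U$ be open in $F$, with closure in the relative interior of $F$, and let $z\in\Lambda_I\setminus u_I(\partial U)$. We claim that
\begin{equation}\label{eq:degree}
|\deg(u_I,U,z)|\le\|T_{F,z}\|(U\times\R^N).
\end{equation}
Take $\chi\in C_c^\infty(U;[0,1])$ equal to $1$ near $U\cap\{u_I=z\}$. On the support of the slice of $S_\delta$ we have $|u_I(x)-z|\le\omega(\delta)$, so $d\chi$ vanishes there for small $\delta$. Hence the slices of $T$ and of $\cur{G_{u_\delta}}$ agree on $\chi$. For small $\delta$ the second value is $\pm\deg((u_\delta)_I,U,z)=\pm\deg(u_I,U,z)$, which proves the claim.

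\medskip
\emph{Step 2: There is a smooth map $\widetilde w$, with $|\widetilde w-u|\le\lambda$ on all faces, such that, whenever $|I|=\dim F\ge1$, the set $F\cap\{\widetilde w_I\in\Lambda_I\}$ consists of at most $\nu(F,I)$ points, all interior to $F$ and regular for $\widetilde w_I|_F$.}

For such a pair $(F,I)$, consider the compact set $F\cap\{u_I\in\Lambda_I\}$. By \eqref{eq:general} it lies in the relative interior of $F$, and on it $u_a\notin\Lambda_a$ for all $a\notin I$. These compact sets are therefore pairwise disjoint. Choose pairwise disjoint open neighbourhoods $O_{F,I}\subset\R^n$ of them, each a finite union of balls, such that:
\begin{itemize}
\item[(a)] $u_a\notin\Lambda_a$ on $\overline O_{F,I}$, for all $a\notin I$;
\item[(b)] $\dist(u_I,\Lambda_I)<\lambda/4$ on $\overline O_{F,I}$;
\item[(c)] $\overline O_{F,I}$ meets no face other than $F$ of dimension at most $\dim F$.
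\end{itemize}
Let $w$ be a mollification of $u$. If it is close enough to $u$, then (a) and (b) hold for $w$, and $F\cap\{w_I\in\Lambda_I\}\subset O_{F,I}$. Moreover, on each component $U$ of $F\cap O_{F,I}$ the maps $u_I$ and $w_I$ stay within $\lambda/4$ of a single point $z_U\in\Lambda_I$, and have the same degree with respect to it.

Apply Lemma \ref{lem:hopf} to $w_I$ in each $U$. Extend the resulting correction to a map compactly supported in $O_{F,I}$, using a cut-off in the variables normal to $F$. The correction has size at most $\lambda/2$, and changes only the components in $I$. Let $\widetilde w$ be the map obtained after all the corrections.

Suppose that $x\in F$ and $\widetilde w_I(x)\in\Lambda_I$, with $|I|=\dim F$. Then $x$ belongs to some $O_{F',I'}$, since $\widetilde w=w$ outside these sets. By (a) we have $I\subseteq I'$, so $\dim F\le\dim F'$. By (c), $F'=F$, and then $I'=I$. Thus $x$ is one of the points given by Lemma \ref{lem:hopf}. By \eqref{eq:degree} there are at most $\nu(F,I)$ of them.

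\medskip
\emph{Step 3: Two staircase maps.}

For $\tau>0$ small, let $g_a:\R\to\R$ be a Lipschitz nondecreasing function, locally constant outside the $\tau$-neighbourhood of $\Lambda_a$, which increases by $\lambda$ across each component of this neighbourhood and satisfies $|g_a(y)-y|\le\lambda$. Put $f_a:=g_a\circ\widetilde w_a$. Let $|I|=\dim F=j\ge1$. By Step 2, for small $\tau$ the number of preimages under $\widetilde w_I|_F$ is constant on each cube of side $2\tau$ centred at a point of $\Lambda_I$. The area formula gives
\begin{equation}\label{eq:count}
\int_F|\det\nabla_Ff_I|\,d\mathcal H^j=\int_{\R^j}\prod_{a\in I}g_a'(y_a)\ \#\big(F\cap\{\widetilde w_I=y\}\big)\,dy\le\lambda^j\nu(F,I).
\end{equation}

Next, for $\eta\in(0,\lambda)$, let $q_i:\R\to\R$ map each interval of the grid $s_i+\lambda\Z$ onto itself as follows: the concentric interval of length $\eta$ is stretched affinely onto it, and each remaining part is sent to the nearer endpoint. Define
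\[
v(x):=f(q_1(x_1),\dots,q_n(x_n)).
\]
Then $|v-u|\le\omega(\sqrt n\lambda)+C\lambda$ in $A'$, which is less than $\eps$ for small $\lambda$.

Up to a null set, $A'$ is covered by boxes $B_F$ indexed by the faces. If $F\parallel J$, the box $B_F$ has sides $\eta$ in the directions of $J$ and $\lambda-\eta$ in the other directions. In $B_F$ the map $v$ depends only on $x_J$, and is $f|_F$ composed with a homothety of ratio $\lambda/\eta$. Hence $M_{IJ'}(\nabla v)=0$ in $B_F$ unless $J'\subseteq J$. If $J'\subsetneq J$, the integral of $|M_{IJ'}(\nabla v)|$ over $B_F$ is $O(\eta)$, since $f$ is a fixed Lipschitz map. If $J'=J$, the integral is at most $\lambda^n\nu(F,I)$, by \eqref{eq:count}. Summing over the faces and using \eqref{eq:average}, we obtain the assertion for small $\eta$.
\end{proof}

\section{Proof of Theorems \ref{teo:1} and \ref{teo:3}}\label{sec:proof1}

\subsection{The Lebesgue area}

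The results of this subsection need only \eqref{eq:H}.

\begin{prop}[\textbf{Expression of $\leb$}]\label{prop:leb}
Assume \eqref{eq:H}. Then $\leb(u,A)$ is finite if and only if $G_u$ carries a current $T$ over $A$. In this case $T$ is unique and $\leb(u,A)=\mass(T)$.
\end{prop}

\begin{proof}
Uniqueness follows from Lemma \ref{lem:homotopy}. If $v_h\to u$ uniformly with bounded areas, a subsequence of $\cur{G_{v_h}}$ converges to a current $T$ carried by $G_u$, by the compactness theorem. By lower semicontinuity of the mass, $\mass(T)\le\leb(u,A)$.

Conversely, let $G_u$ carry $T$ over $A$, and put $\mu:=\pi_\#\|T\|$. Since $\pi$ is injective on $G_u$, the orienting unit simple $n$-vector $\vec T$ may be regarded as a function of $x$. We have to prove that $\leb(u,A)\le\mu(A)$.

\medskip
\emph{Step 1: Adapted coordinates.}

Consider a linear map $\Psi(x,y)=(Rx,R'y+Bx)$, with $R\in SO(n)$ and $R'\in O(N)$. It maps graphs to graphs and preserves the class $C^\omega$. Let $e_\gamma$ be the coordinate $n$-vectors of $\R^{n+N}$, and put $\xi_\gamma:=\Psi_\#^{-1}e_\gamma$. Define a norm on $n$-vectors by
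\[
\Big\|\sum_\gamma t_\gamma\xi_\gamma\Big\|_\Psi:=\sum_\gamma|t_\gamma|\,|\xi_\gamma| .
\]
Then $|\xi|\le\|\xi\|_\Psi$ for every $\xi$. Let $A_1\subset\subset A_2\subseteq A$ be open. We apply Lemma \ref{lem:lattice} to $\Psi_\#(T\res(A_2\times\R^N))$ with the weights $|\xi_\gamma|$, and map the resulting graphs back by $\Psi^{-1}$. This yields
\begin{equation}\label{eq:psi}
\leb(u,A_1)\le\int_{A_2}\|\vec T\|_\Psi\,d\mu .
\end{equation}

Every $n$-plane in $\R^n\times\R^N$ has the form $\{(x,B_0x+y):x\in H,\ y\in V\}$, for subspaces $H\subseteq\R^n$, $V\subseteq\R^N$ and a linear map $B_0$. A shear followed by rotations turns it into a coordinate plane. So every unit simple $n$-vector $\xi$ satisfies $\|\xi\|_\Psi=1$ for some $\Psi$.

\medskip
\emph{Step 2: $\leb(u,A')\le\mu(A)$ for every open $A'\subset\subset A$.}

Let $\eps>0$. By compactness of the Grassmannian, there are $\Psi_1,\dots,\Psi_q$ and a Borel partition $X_1,\dots,X_q$ of $A$ such that $\|\vec T\|_{\Psi_i}\le1+\eps$ $\mu$-almost everywhere in $X_i$. By outer regularity there are open sets $A_i$, with $X_i\subseteq A_i\subseteq A$, such that
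\[
\sum_i\int_{A_i}\|\vec T\|_{\Psi_i}\,d\mu\le(1+\eps)\mu(A)+\eps .
\]
Choose open sets $A_i'\subset\subset A_i''\subset\subset A_i$ with $\overline{A'}\subset\bigcup_iA_i'$. Repeated use of \eqref{eq:subadd} gives $\leb(u,A')\le\sum_i\leb(u,A_i'')$. We conclude by \eqref{eq:psi}.

\medskip
\emph{Step 3: Up to the boundary.}

Let $d:=\dist(\cdot,\R^n\setminus A)$ and $\eps>0$. Choose $t_1>s_1>t_2>s_2>\dots$ tending to $0$, with $\sum_i\mu(\{s_i\le d\le t_i\})\le\eps$. Put $O_0:=\{d>s_1\}$ and $O_i:=\{s_{i+1}<d<t_i\}$ for $i\ge1$. These sets cover $A$, and only consecutive ones overlap. Step 2, applied in neighbourhoods of $\overline O_i$, gives $\leb(u,O_i)\le\mu(\overline O_i)$. Also $\sum_i\mu(\overline O_i)\le\mu(A)+\eps$.

By \eqref{eq:H}, for each $i\ge1$ there is $\rho_i<\min\{1,(t_i-s_i)/2\}$ with $\omega(\rho_i)\le\eps$ and $\rho_i\ell(\rho_i)^k\le\eps(t_i-s_i)$; set $\rho_0:=\rho_1$. Take $v_i\in C^1(O_i;\R^N)$ with
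\[
|v_i-u|\le\min\{\omega(\rho_i),\omega(\rho_{i+1})\},\qquad\area(v_i,O_i)\le\mu(\overline O_i)+2^{-i}\eps .
\]
Glue $v_i$ to $v_{i-1}$ in $\{s_i<d<t_i\}$ by Lemma \ref{lem:glue}, with $\delta=\rho_i$. We obtain a locally Lipschitz $v$ on $A$ with $|v-u|\le\eps$ and $\area(v,A)\le(1+C\eps)(\mu(A)+3\eps)$.
\end{proof}

\begin{prop}[\textbf{Distributional minors}]\label{prop:minors}
Let $u\in C^\omega$ with $\omega(r)=r^\alpha$ and $\frac{k+1}{k+2}<\alpha\le1$. Then $\M(\nabla u_\delta)$ converges to a distribution $\M(Du)$ as $\delta\to0^+$, and $\leb(u,A)=|\M(Du)|(A)$.
\end{prop}

\begin{proof}
Here constants may depend on $u$, $\alpha$ and the test function, and masses are computed over a fixed bounded set. Note that \eqref{eq:H} holds.

For $\delta/2\le\delta'\le\delta$, the linear homotopy between $u_\delta$ and $u_{\delta'}$ sweeps an $(n+1)$-current of mass at most $C\delta^{1-(1-\alpha)(k+1)}$. Summing over dyadic scales, we see that $\cur{G_{u_\delta}}$ converges locally in flat norm to a cycle $T$ supported in $G_u$, with $\pi_\#T=\cur{\R^n}$ and
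\[
T-\cur{G_{u_\delta}}=\partial S'_\delta,\qquad\mass(S'_\delta)\le C\delta^{1-(1-\alpha)(k+1)} .
\]
In particular, if $\beta=dx_{J^c}\wedge dy_I$, the minor $M_{IJ}(\nabla u_\delta)$ converges to the distribution $M_{IJ}(Du):\psi\mapsto\pm T(\psi(x)\beta)$.

Let $\varphi\in C_c^\infty(A\times\R^N)$ and $\varphi_\delta(x):=\varphi(x,u_\delta(x))$. The function $\varphi-\varphi_\delta$ vanishes on $G_{u_\delta}$ and has gradient at most $C\delta^{\alpha-1}$. Therefore
\[
|T((\varphi-\varphi_\delta)\beta)|\le C\delta^{1-(1-\alpha)(k+2)}\longrightarrow0 .
\]
If $\M(Du)$ is a finite measure in $A$, it follows that $T(\varphi\beta)=\pm\int\varphi(x,u(x))\,dM_{IJ}(Du)$. So $T$ has finite mass over $A$. Its restriction over almost every ball in $A$ is an integral flat chain, and hence is rectifiable. Thus $G_u$ carries $T$ over $A$.

Conversely, a current carried by $G_u$ over $A$ coincides there with $T$, by Lemma \ref{lem:homotopy}. Then $\M(Du)$ is, up to signs, the image under $\pi$ of the vector measure $\vec T\|T\|$. Since $\pi$ is injective on $G_u$, its total variation in $A$ is $\|T\|(A\times\R^N)$. Now apply Proposition \ref{prop:leb}.
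\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{teo:1}]
Lemma \ref{lem:trunc} gives $\leb\le\rel$, and hence (i). Assertions (ii) and (iii) follow from Propositions \ref{prop:leb} and \ref{prop:minors}.

Let $\Omega_u$ be the union of the bounded open sets over which $G_u$ carries a current. By uniqueness, these currents are the restrictions of a single current $T_u$, of locally finite mass in $\Omega_u\times\R^N$. For a Borel set $X$, put $\mu_u(X):=\|T_u\|(X\times\R^N)$ if $X\subseteq\Omega_u$, and $\mu_u(X):=+\infty$ otherwise. Then $\mu_u$ is a Borel measure, and $\rel(u,A)=\mu_u(A)$ by (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:3}]
Suppose that $\rel(w,A')$ is finite. The graphs of an optimal sequence converge, along a subsequence, to an integer rectifiable cycle $T'$ in $A'\times\R^N$. It satisfies $\mass(T')\le\rel(w,A')$ and $T'(\varphi\,dx)=\int\varphi(x,w(x))\,dx$. Hence $Z:=T-T'$ is a cycle of finite mass in $A'\times\R^N$, and $dx$ vanishes on $\vec Z$ at $\|Z\|$-almost every point. It is enough to show that $\|Z\|(G_u)=0$ whenever $u\in C^\omega$ and \eqref{eq:O} holds, for then $T$ and $T'$ agree on $G$.

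With the notation of Section \ref{sub:trunc}, let $\Phi_j(x,y):=(x,P_j(x,y))$. The current $\Phi_{j\#}Z$ is a cycle. (The map $\Phi_j$ is not proper, but $Z$ has finite mass, so one can cut off in $y$.) In $E_j$, the pull-back of $dx_{J^c}\wedge dy_I$ is a multiple of $dx$ plus a form of size at most $C\theta_j\ell_j^{k-1}$. Therefore
\[
\mass\big(\Phi_{j\#}(Z\res E_j)\big)\le C\ell_j^{k-1}\int\theta_j\,d\|Z\| .
\]
By \eqref{eq:series} and \eqref{eq:six}, the right-hand side tends to zero along a subsequence. Outside $E_j$ the map $\Phi_j$ is the identity, and $G_u\subset E_j^c\subset\{|y-u(x)|\le\frac32\lambda_j\}$. So, along that subsequence, $\Phi_{j\#}Z\to Z\res G_u$ in mass.

Thus $Z\res G_u$ is a cycle supported in $G_u$, and its projection under $\pi$ is zero. It vanishes by Lemma \ref{lem:homotopy}.
\end{proof}

\section{Proof of Theorem \ref{teo:2}}\label{sec:proof2}

Suppose that \eqref{eq:O} fails. Replacing $\omega(r)$ by $\min\{\omega(r),r(3-\log r)^2\}$ keeps the integral finite. So we may assume that all maps in $C^\omega$ are H\"older continuous with every exponent less than $1$. We work with $n=N=k$ until Section \ref{sub:end}. The symbol $Q_r$ denotes the open cube of side $r$ centred at the origin.

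\subsection{Construction of the map}

Since the integral converges, $\ell(r)\to+\infty$ as $r\to0^+$. For $i\ge1$, let $r_i\le1$ be the largest power of $1/2$ with $\ell(r_i)\ge2^i$. Put
\[
a_i:=8^{-i}r_i,\qquad b_i:=2^ia_i,\qquad m_i:=\frac{a_i}{2a_{i+1}}=\frac{b_i}{b_{i+1}}=\frac{4r_i}{r_{i+1}} .
\]
Each $m_i$ is a power of $2$ with $m_i\ge4$, and $b_i\le\min\{1,\omega(a_i)\}$. If $r_{i+1}<r_i$, then $\ell<2^{i+1}$ on $[2r_{i+1},r_i]$. Therefore
\[
2^{-i(k-1)}\log_2m_i\le C2^{-i}+C\int_{r_{i+1}}^{r_i}\ell(r)^{1-k}\,\frac{dr}r ,
\]
and so
\begin{equation}\label{eq:tau}
\tau_h:=\sum_{i\ge h}\big(2^{-i}+2^{-i(k-1)}\log_2m_i\big)\longrightarrow0\qquad\text{as }h\to+\infty .
\end{equation}

Fix $h\ge1$, and write $a:=a_h$ and $b:=b_h$. We define \emph{cores} of order $i\ge h$, which are cubes of side $a_i$. The \emph{cell} of a core is the concentric cube of side $2a_i$, and its \emph{frame} is the cell minus the closed core. The only core of order $h$ is $Q_a$. Each core of order $i$ is divided into $m_i^k$ equal cubes, and these are the cells of order $i+1$. There are $(b/b_i)^k$ cores of order $i$.

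Let $f_h(x):=\min\{2^h,\,b/(2|x|_\infty)\}\,x$ for $x\in\R^k$. Given $f_i$, which is affine with gradient $2^i\,{\rm Id}$ on each core of order $i$, we modify it in each cell of order $i+1$. If $\bar x$ is the centre of the cell, we set there
\[
f_{i+1}(x):=f_i(\bar x)+\min\Big\{2^{i+1},\frac{b_{i+1}}{2|x-\bar x|_\infty}\Big\}(x-\bar x).
\]
This agrees with $f_i$ on the boundary of the cell. So $f_{i+1}$ is continuous, ${\rm Lip}(f_i)\le C2^i$, and $|f_{i+1}-f_i|\le Cb_{i+1}$. Let $u=u^{(h)}$ be the limit of the $f_i$. Then $|u-f_i|\le Cb_{i+1}$.

If $a_{i+1}\le r:=|x-x'|\le a_i$, then
\[
|u(x)-u(x')|\le C2^ir+Cb_{i+1}\le C2^ir\le C\ell(a_i)r\le C\omega(r).
\]
If $a\le r\le1$, then $|u(x)-u(x')|\le Cb\le C\omega(r)$. Thus $u\in C^\omega$, with a constant independent of $h$.

On the cells of order $i$, whose total measure is $C2^{-ik}b^k$, we have $|\nabla f_i|\le C2^i$. Hence, for $1<p<k$, the maps $f_i$ are bounded in $W^{1,p}_{\rm loc}$, and
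\begin{equation}\label{eq:sobolev}
\int_{Q_{2a}}|\nabla u|^p\,dx\le C_p\,2^{h(p-k)}b^k .
\end{equation}

The map $u+\id$ is a homeomorphism with Lipschitz inverse. Indeed, $f_h+\id$ on $\R^k$, and $f_i+\id$ on each cell of order $i$, are radial for the norm $|\cdot|_\infty$, with a profile of slope at least $1$. By induction, each $f_i+\id$ is a piecewise smooth homeomorphism of $\R^k$ whose inverse has gradient at most $C$. So $|x-x'|\le C|(u+\id)(x)-(u+\id)(x')|$, and $u+\id$ is onto because $u$ is bounded.

\subsection{Approximation through a tree}

\begin{lemma}[\textbf{Upper bound}]\label{lem:tree}
There are Lipschitz maps $v$ on $Q_{2a}$, vanishing near $\partial Q_{2a}$ and arbitrarily close to $u$ in $L^1$, such that $\area(v,Q_{2a})\le C\tau_hb^k$.
\end{lemma}

\begin{proof}
Fix $h'>h$. We form a finite family of convex open sets $E$, and assign a point $y_E\in\R^k$ to each. The family consists of:
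\begin{itemize}
\item the \emph{root} $Q_{2a}$, with $y_E:=0$;
\item for $h\le i<h'$, the dyadic subcubes of the cores of order $i$ with sides $2^{-l}a_i$, $1\le l\le\log_2m_i$; here $y_E$ is the value of $f_i$ at the centre of $E$;
\item for $h\le i\le h'$, the $2k$ truncated pyramids $P$ that make up each frame of order $i$. On $P$ we have $u=f_i$, with values in one face of a cube of side $b_i$; here $y_P$ is the centre of that face.
\end{itemize}
Any two of these sets are disjoint or nested. For $E$ other than the root, let $E^+$ be the smallest set of the family that strictly contains $E$, and let $n_E\ge1$ be the number of sets that strictly contain $E$.

Put $d_E:=\dist(\cdot,\R^k\setminus E)$ and $\psi(t):=\min\{1,\max\{t,0\}\}$. For $\eta>0$ define
\[
\phi_E:=\psi(d_E/\eta-n_E),\qquad\phi'_P:=\psi(d_P/\eta-n_P-1),
\]
and
\[
v:=\sum_{E\ne Q_{2a}}\phi_E\,(y_E-y_{E^+})+\sum_P\phi'_P\,(u-y_P).
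\]
If $\phi_E(x)>0$, then $\phi_{E'}(x)=1$ for every $E'\supsetneq E$ other than the root. If $\phi'_P(x)>0$, then $\phi_P(x)=1$. Consequently the sets $\{0<\phi_E<1\}$ and $\{\phi'_P>0\}$ are pairwise disjoint, and $\nabla v=0$ almost everywhere outside their union. Also $|v|\le Cb$, and $v=0$ near $\partial Q_{2a}$. As $\eta\to0^+$, $v\to u$ in all the pyramids. The rest of $Q_{2a}$ has measure $2^{-kh'}b^k$. So $v$ is as close to $u$ in $L^1$ as we wish.

We now estimate the area. The minor of order zero contributes $(2a)^k\le C2^{-h}b^k$.

In $\{0<\phi_E<1\}$ the gradient $\nabla v=(y_E-y_{E^+})\otimes\nabla\phi_E$ has rank at most one. Since $E$ is convex, $\int|\nabla\phi_E|\,dx\le\mathcal H^{k-1}(\partial E)$. So this set contributes at most a further $|y_E-y_{E^+}|\,\mathcal H^{k-1}(\partial E)$. The cores of order $i$ contain $(b/(2^i\sigma))^k$ dyadic cubes of a given side $\sigma$, and for each of them $|y_E-y_{E^+}|\le C2^i\sigma$. Together they contribute at most $C2^{-i(k-1)}b^k$. There are $\log_2m_i$ values of $\sigma$ for each $i$.

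Finally, let $P$ be a pyramid of order $i$. The set $\{0<\phi_P<1\}$ contributes at most $Cb_ia_i^{k-1}\le C2^{-i}b_i^k$. In $\{\phi'_P>0\}$ the map $v=y_P+\phi'_P(u-y_P)$ takes values in a hyperplane, so $\det\nabla v=0$. There $\nabla v$ is the sum of a matrix of size $C2^i$ and of a rank-one matrix of size $Cb_i|\nabla\phi'_P|$. So the minors of orders $1,\dots,k-1$ contribute at most
\[
C\big(2^{i(k-1)}a_i^k+2^{i(k-2)}b_ia_i^{k-1}\big)\le C2^{-i}b_i^k .
\]
There are $2k(b/b_i)^k$ pyramids of order $i$. Summing over $i$ gives the lemma.
\end{proof}

\subsection{A lower bound on a larger cube}

Put $B:=Q_{2b}\setminus\overline Q_a$. In $B$ the map $u$ equals the Lipschitz map $f_h$. The next estimate is a variant of the degree argument used for the vortex map in \cite{AD}.

\begin{lemma}[\textbf{Lower bound}]\label{lem:lower}
Let $v\in C^1(Q_{2b};\R^k)$ and $D:=\overline Q_a\cup\{x\in B:|v(x)-u(x)|\ge b/4\}$. Then $\area(v,D)\ge cb^k$.
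\end{lemma}

\begin{proof}
For $t\in(b,2b)$, the map $u$ sends $\partial Q_t$ homothetically onto $\partial Q_b$, with $|\nabla u|\le C$. Let $H(s,x):=(1-s)u(x)+sv(x)$. By degree theory, each $y\in Q_{b/2}$ is either of the form $v(x)$ with $x\in Q_t$, or of the form $H(s,x)$ with $(s,x)\in[0,1]\times\partial Q_t$. In both cases $x\in D$, because $|u|_\infty=b/2$ in $B$.

On $[0,1]\times\partial Q_t$ the Jacobian of $H$ is at most $C|v-u|\,|\M(\nabla v)|$. For each $x$, the set of $s$ with $H(s,x)\in Q_{b/2}$ has measure at most $Cb/|v(x)-u(x)|$. By the area formula,
\[
(b/2)^k\le\area(v,D)+Cb\int_{D\cap\partial Q_t}|\M(\nabla v)|\,d\mathcal H^{k-1}.
\]
Average this inequality over $t\in(b,2b)$.
\end{proof}

\subsection{Conclusion of the proof}\label{sub:end}

\emph{Proof of (i).} Put $A:=Q_{2a}$, so that $A\cup B=Q_{2b}$. Let $v_j\to u$ in $L^1(Q_{2b})$ with bounded areas. Lemma \ref{lem:trunc} applies to $f_h$, with the modulus $r$, and gives
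\[
\rel(u,B)\le\liminf_{j\to+\infty}\area\big(v_j,B\cap\{|v_j-u|<b/4\}\big).
\]
Adding the estimate of Lemma \ref{lem:lower} on the complementary set, we get
\[
\rel(u,A\cup B)\ge\rel(u,B)+cb^k .
\]
On the other hand, $\rel(u,B)$ is finite and $\rel(u,A)\le C\tau_hb^k$ by Lemma \ref{lem:tree}. By \eqref{eq:tau}, subadditivity fails for large $h$.

The quantities $|\M(\xi)|$ and $|\M(\xi+{\rm Id})|$ are comparable. So Lemmas \ref{lem:tree} and \ref{lem:lower} hold, with other constants, after adding $\id$ to both $u$ and $v$. The same argument therefore applies to the homeomorphism $u+\id$.

\medskip
\emph{Proof of (ii).} Take a smooth $\Phi:\R^k\to\R^k$ with $\Phi(y)=y$ in $Q_{b/2}$, $\Phi=0$ outside $Q_b$, and $|\nabla\Phi|\le C$. Put $w^{(h)}:=\Phi\circ u^{(h)}$. This map vanishes outside $Q_a$, satisfies \eqref{eq:sobolev}, and belongs to $C^\omega$ uniformly in $h$. With $v$ as in Lemma \ref{lem:tree}, the maps $\Phi\circ v$ approximate $w^{(h)}$ in $L^1$, vanish near $\partial Q_{2a}$, and have area at most $C\tau_hb^k$.

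The set $\partial Q_{a/2}$ lies in the union of the boundaries of the cells of order $h+1$. So $w^{(h)}(x)=2^hx$ there. By degree theory, if $v$ is uniformly within $\eps$ of $w^{(h)}$, then $v(Q_{a/2})\supseteq Q_{b/2-2\eps}$. Hence $\leb(w^{(h)},Q_{2a})\ge(b/2)^k$.

Choose $h_1<h_2<\dots$ with $\tau_{h_j}\le2^{-j}$, and put $q_j:=\lceil1/b_{h_j}\rceil$. Arrange $q_j^k$ translates of $Q_{2a_{h_j}}$ in a cube of side $2a_{h_j}q_j\le4\cdot2^{-h_j}$. These larger cubes can be placed without overlap in a bounded open set $A$. Let $w$ be the corresponding translate of $w^{(h_j)}$ in each small cube, and zero elsewhere.

The pieces have disjoint supports, so $w\in C^\omega$. By \eqref{eq:sobolev}, $w\in W^{1,p}$ for all $p<k$. Approximating finitely many pieces at a time, and using $1\le q_jb_{h_j}\le2$, we get
\[
\rel(w,A)\le|A|+C\sum_j\tau_{h_j}<+\infty,\qquad\leb(w,A)\ge\sum_j2^{-k}=+\infty .
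\]
Finally, $|\M(Dw)|(A)=+\infty$ by Proposition \ref{prop:minors}.

\medskip
\emph{General $n$ and $N$.} Replace each map $u$ above by $(x,x'')\mapsto(u(x),0)$, where $x''\in\R^{n-k}$, and each open set by its product with $(0,1)^{n-k}$. The upper bounds follow by extending the competitors in the same way. For the lower bounds, apply Lemma \ref{lem:lower}, and the degree argument in (ii), to the first $k$ components of a competitor on each slice $\{x''={\rm const}\}$, and integrate in $x''$. The minors of these slices are among the minors of the competitor. This completes the proof of Theorem \ref{teo:2}.\qed

\begin{remark}[\textbf{De Giorgi's envelope}]\label{rem:envelope}
To restore locality, De Giorgi \cite{DG} proposed the set function
\[
\overline{\rel}(u,X):=\inf\Big\{\sum_i\rel(u,A_i):\ A_i\text{ open},\ X\subseteq\bigcup_iA_i\Big\}.
\]
For $u\in W^{1,1}(\Omega;\mathbb S^1)$, $\Omega\subset\R^2$, it has no singular part \cite{BSS}. Our maps show that in general its singular part is sensitive to \eqref{eq:O}.

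The definition of $u^{(h)}$ requires only $\ell(0^+)=+\infty$. Let $X$ be the null set of points that lie in a closed core of every order. If \eqref{eq:O} fails, cover $X$ by the $(b/b_i)^k$ cells of order $i$. On each of them $u^{(h)}$ is a translate of $u^{(i)}$ plus a constant, so Lemma \ref{lem:tree} gives $\overline{\rel}(u^{(h)},X)\le C\tau_ib^k\to0$. If \eqref{eq:O} holds, every neighbourhood of $X$ contains all the cores of some order. Theorem \ref{teo:1} and the degree argument on each core then give $\overline{\rel}(u^{(h)},X)\ge b^k$, although $u^{(h)}$ is a Sobolev map.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AD} E. Acerbi, G. Dal Maso, \emph{New lower semicontinuity results for polyconvex integrals}, Calc. Var. Partial Differential Equations 2 (1994), 329--371.

\bibitem{AKPW} N. Alon, R. M. Karp, D. Peleg, D. West, \emph{A graph-theoretic game and its application to the $k$-server problem}, SIAM J. Comput. 24 (1995), 78--100.

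\bibitem{Ba} Y. Bartal, \emph{Probabilistic approximation of metric spaces and its algorithmic applications}, Proc. 37th FOCS (1996), 184--193.

\bibitem{BES1} G. Bellettini, A. Elshorbagy, R. Scala, \emph{The $L^1$-relaxed area of the graph of the vortex map}, arXiv:2107.07236.

\bibitem{BES2} G. Bellettini, A. Elshorbagy, R. Scala, \emph{Relaxation of the area of the vortex map: a non-parametric Plateau problem for a catenoid containing a segment}, arXiv:2409.14210.

\bibitem{BES3} G. Bellettini, A. Elshorbagy, R. Scala, \emph{The $L^1$-relaxed area of the graph of the vortex map: optimal upper bound}, arXiv:2409.18143.

\bibitem{BP} G. Bellettini, M. Paolini, \emph{On the area of the graph of a singular map from the plane to the plane taking three values}, Adv. Calc. Var. 3 (2010), 371--386.

\bibitem{BPT} G. Bellettini, M. Paolini, L. Tealdi, \emph{Semicartesian surfaces and the relaxed area of maps from the plane to the plane with a line discontinuity}, Ann. Mat. Pura Appl. 195 (2016), 2131--2170.

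\bibitem{BSS} G. Bellettini, R. Scala, G. Scianna, \emph{Upper bounds for the relaxed area of $\mathbb S^1$-valued Sobolev maps and its countably subadditive interior envelope}, Rev. Mat. Iberoam. 40 (2024), 2135--2178.

\bibitem{BN} H. Brezis, H.-M. Nguyen, \emph{The Jacobian determinant revisited}, Invent. Math. 185 (2011), 17--54.

\bibitem{CD} P. Celada, G. Dal Maso, \emph{Further remarks on the lower semicontinuity of polyconvex integrals}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 11 (1994), 661--691.

\bibitem{DG} E. De Giorgi, \emph{On the relaxation of functionals defined on cartesian manifolds}, in: Developments in Partial Differential Equations and Applications to Mathematical Physics, Plenum, New York, 1992.

\bibitem{F1} H. Federer, \emph{On Lebesgue area}, Ann. of Math. 61 (1955), 289--353.

\bibitem{F2} H. Federer, \emph{Currents and area}, Trans. Amer. Math. Soc. 98 (1961), 204--233.

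\bibitem{F3} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{FH} N. Fusco, J. E. Hutchinson, \emph{A direct proof for lower semicontinuity of polyconvex functionals}, Manuscripta Math. 87 (1995), 35--50.

\bibitem{GMS} M. Giaquinta, G. Modica, J. Sou\v cek, \emph{Cartesian Currents in the Calculus of Variations I}, Springer, 1998.

\bibitem{Go} C. Goffman, \emph{Lower-semi-continuity and area functionals. I. The non-parametric case}, Rend. Circ. Mat. Palermo 2 (1953), 203--235.

\bibitem{Hi} M. W. Hirsch, \emph{Differential Topology}, Springer, 1976.

\bibitem{Mu} D. Mucci, \emph{Approximation in area of continuous graphs}, Calc. Var. Partial Differential Equations 4 (1996), 525--557.

\bibitem{MS} D. Mucci, R. Scala, \emph{Explicit formulas of strict $BV$ relaxed energies for polyconvex functionals with linear growth}, arXiv:2608.03821.

\bibitem{Po} S. P. Ponomarev, \emph{An example of an $ACTL^p$ homeomorphism that is not absolutely continuous in the sense of Banach}, Dokl. Akad. Nauk SSSR 201 (1971), 1053--1054.

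\bibitem{S1} R. Scala, \emph{Optimal estimates for the triple junction function and other surprising aspects of the area functional}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 20 (2020), 491--564.

\bibitem{S2} R. Scala, \emph{On the relaxation of polyconvex functionals with linear growth under strict convergence in $BV$}, arXiv:2508.11041.

\bibitem{Wh} B. White, \emph{The deformation theorem for flat chains}, Acta Math. 183 (1999), 255--271.

\bibitem{Zu} R. Z\"ust, \emph{Integration of H\"older forms and currents in snowflake spaces}, Calc. Var. Partial Differential Equations 40 (2011), 99--124.

\end{thebibliography}

\end{document}
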